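# A one-page proof that minimal rank-two linear systems are uncommon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altman and Liebenau, and independently Dong, Li and Zhao, proved the following theorem. If $k\ge4$ is even, then a linear system of girth $k-1$ that contains a $2\times k$ subsystem is uncommon over $\mathbb F_p$ for all large primes $p$. Both proofs analyse functions with random Fourier coefficients. We write down an explicit witness and verify it by expanding one product. The proof uses only orthogonality of characters, treats the whole system at once, and works over every finite field.

## 1. Introduction

Let $L$ be a system of homogeneous linear equations in $t$ variables over $\mathbb F_q$, and let $W\le\mathbb F_q^t$ be the row space of its coefficient matrix. Thus $W$ is the set of all equations implied by $L$. The *girth* $s(L)$ is the least size of the support of a nonzero element of $W$. We say that $L$ *contains a $2\times k$ system* if $W$ has two linearly independent elements supported inside the same set of $k$ coordinates. If $s(L)=k-1$, such a subsystem also has girth $k-1$.

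For $f:\mathbb F_q^n\to\mathbb R$ and $S\subseteq[t]$, put
$$T_S(f)=\mathbb E\prod_{i\in S}f(x_i),\qquad T(f)=T_{[t]}(f),$$
where the average is over all solutions $(x_1,\dots,x_t)\in(\mathbb F_q^n)^t$ of $L$. The system is *uncommon* if, for some $n$ and some $h:\mathbb F_q^n\to[0,1]$,
$$T(h)+T(1-h)<2^{1-t}.$$
This is the definition used in [2, 3]. For the systems considered here, it means that some two-colourings of $\mathbb F_q^n$ have asymptotically fewer monochromatic solutions than a random colouring; see [5, Section 2].

### Previous results

Saad and Wolf [7] began the systematic study of common systems, and Fox, Pham and Zhao [4] completed the classification of single equations. Kamčev, Liebenau and Morrison [5] proved that, for odd $q$, a system is uncommon if it contains a $2\times4$ system and implies no equation $x_i=x_j$ with $i\ne j$. Versteegen [8] independently treated systems containing a four-term progression, and Altman [1] later gave a shorter proof of that case.

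Kamčev, Liebenau and Morrison conjectured that every $2\times k$ system of girth $k-1$ is uncommon for even $k\ge6$ [5, Conjecture 6.1]. The following stronger result was proved in [2] and, independently, in [3].

**Theorem A** (Altman–Liebenau; Dong–Li–Zhao). *Let $k\ge4$ be even. A system of girth $k-1$ that contains a $2\times k$ system is uncommon over $\mathbb F_p$ for all sufficiently large primes $p$.*

To my knowledge, these are the only two previous proofs.

- Altman and Liebenau first treat a single $2\times k$ system, for any odd prime. They choose random Fourier coefficients and apply McLeish's martingale central limit theorem, whose hypotheses they check by two fourth-moment counts. For larger systems, they isolate one rank-two subsystem by a tensor power and suppress the rank-one subsystems by a further tensor product.
- Dong, Li and Zhao construct a "Fourier template" on $\mathbb Z^d$ by a probabilistic argument that has to go beyond the first moment. They transfer it to $\mathbb F_p$ by a Freiman homomorphism. For larger systems they use additional ideas from [1, 5].

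### What is new

We give a deterministic proof with an explicit witness. Define $u:\mathbb F_q\to\mathbb R$ by
$$u(0)=q-1,\qquad u(z)=-1\quad\text{for }z\ne0.$$
For positive integers $\lambda$ and $N$, define $f:\mathbb F_q^{N+1}\to\mathbb R$ by
$$f(z_0,\dots,z_N)=-\lambda\,u(z_0)+\sum_{j=1}^N\bigl(1+u(z_0)\bigr)\,u(z_j).\tag{1}$$

**Theorem 1.** *Let $q$ be any prime power and let $k\ge4$ be even. If a system $L$ over $\mathbb F_q$ has girth $k-1$ and contains a $2\times k$ system, then $L$ is uncommon. A witness is $h=(1+\varepsilon f)/2$, where $\lambda$ is sufficiently large, $N=\lambda^k$, and $\varepsilon>0$ is sufficiently small.*

Theorem 1 contains Theorem A, including the formulation in which $L$ has an integer matrix $M$ and the hypotheses are imposed over $\mathbb Q$. Indeed, the equations supported inside a set $S$ form a space of dimension $\operatorname{rank}M-\operatorname{rank}M'$, where $M'$ is $M$ with the columns in $S$ deleted. All these ranks are unchanged modulo any prime that divides no nonzero minor of $M$, so the hypotheses hold modulo every such prime.

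The proof needs no random construction, limit theorem or tensor power, and no separate passage from the subsystem to the whole system. It invokes no result from the papers above. It also covers fields of non-prime order, including characteristic two, which are not treated in [2, 3].

Two familiar ideas do appear. The last step is the standard perturbation of the constant colouring, as in [5, Theorem 3.1]. Shortest equations of odd length were already used in [6] to show that systems of odd girth are not Sidorenko.

## 2. Proof of Theorem 1

**Step 1: averages of $u$ count equations.** For $A\subseteq S\subseteq[t]$, let
$$w(A,S)=\#\{r\in W: A\subseteq\operatorname{supp}r\subseteq S\},\qquad w(A)=w(A,A).$$
Then $w(\varnothing)=1$. Since the girth is $k-1$, we have $w(A)=0$ whenever $1\le|A|\le k-2$.

Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. Then
$$u(z)=\sum_{c\ne0}\chi(cz),\qquad 1+u(z)=\sum_{c\in\mathbb F_q}\chi(cz).$$
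Let $X\in\mathbb F_q^t$ be a uniform solution of $L$. The value $r\cdot X$ is zero if $r\in W$ and uniform on $\mathbb F_q$ otherwise, so $\mathbb E\,\chi(r\cdot X)=\mathbf 1[r\in W]$. Multiplying out gives
$$\mathbb E\prod_{i\in A}u(X_i)\prod_{i\in S\setminus A}\bigl(1+u(X_i)\bigr)=w(A,S).\tag{2}$$

**Step 2: expand $T_S(f)$.** Number the summands in (1) by $0,1,\dots,N$, with $-\lambda u(z_0)$ numbered $0$. In the expansion of $\prod_{i\in S}f(x_i)$, let $B_j$ be the set of indices $i$ for which summand $j$ is taken. A uniform solution in $\mathbb F_q^{N+1}$ consists of $N+1$ independent copies of $X$, one in each coordinate. Applying (2) in each coordinate gives
$$T_S(f)=\sum_{S=B_0\sqcup\dots\sqcup B_N}(-\lambda)^{|B_0|}\,w(B_0,S)\,w(B_1)\cdots w(B_N),\tag{3}$$
where empty parts are allowed. In a nonzero term, each of $B_1,\dots,B_N$ is either empty or of size at least $k-1$.

If $1\le|S|\le k-2$, this forces $B_0=S$. Hence
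$$T_S(f)=(-\lambda)^{|S|}w(S)=0.\tag{4}$$

If $|S|=k$, then at most one of $B_1,\dots,B_N$ is nonempty, because $2(k-1)>k$. If there is such a part, it has $N$ possible positions and equals either $S$ or $S\setminus\{i\}$ for some $i\in S$. As $k$ is even, we obtain
$$T_S(f)=\lambda^k w(S)+N\,w(\varnothing,S)\,w(S)-\lambda N\sum_{i\in S}w(\{i\},S)\,w(S\setminus\{i\}).\tag{5}$$
Take $N=\lambda^k$ and sum over all sets of size $k$. The result is
$$\sum_{|S|=k}T_S(f)=N(a-b\lambda),\tag{6}$$
where
$$a=\sum_{|S|=k}\bigl(1+w(\varnothing,S)\bigr)w(S),\qquad b=\sum_{|S|=k}\ \sum_{i\in S}w(\{i\},S)\,w(S\setminus\{i\}).$$
Both are sums of nonnegative integers, and both depend only on $L$.

**Step 3: $b\ge1$.** Let $S$ be the set of variables of the $2\times k$ subsystem. Choose $i\in S$ such that $x_i$ occurs in one of its two equations. Then $w(\{i\},S)\ge1$. Eliminating $x_i$ from the two independent equations gives a nonzero equation supported inside $S\setminus\{i\}$. Since the girth is $k-1$, its support is exactly $S\setminus\{i\}$. Thus $w(S\setminus\{i\})\ge1$, and so $b\ge1$.

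**Step 4: perturb.** Fix any integer $\lambda>a$, so that $a-b\lambda<0$. For small $\varepsilon>0$, the function $h=(1+\varepsilon f)/2$ takes values in $[0,1]$. When we expand $T(h)+T(1-h)$, the odd powers of $\varepsilon$ cancel. By (4) and (6),
$$T(h)+T(1-h)=2^{1-t}\sum_{|S|\text{ even}}\varepsilon^{|S|}T_S(f)=2^{1-t}\Bigl(1+N(a-b\lambda)\varepsilon^k+O(\varepsilon^{k+2})\Bigr).$$
This is less than $2^{1-t}$ for all sufficiently small $\varepsilon>0$. ∎

## 3. Remarks

Nothing in this section is needed for Theorem A or Theorem 1.

**The idea behind the construction.** Let $e_0,\dots,e_N$ be the standard basis. The Fourier transform of $f$ is supported on a "book" of $N$ planes $\langle e_0,e_j\rangle$ with common spine $\langle e_0\rangle$. It equals $-\lambda$ at the nonzero points of the spine and $1$ at the points of the pages off the spine.

The difficulty in the earlier proofs comes from collinear $k$-tuples of frequencies. These can cancel in pairs, and then they contribute positively whatever phases are chosen. In the book they contribute only $O(\lambda^k+N)$, because all the pages share one spine. A rank-two subsystem also has tuples with one frequency on the spine and the other $k-1$ in a single page. These contribute $-b\lambda N$, which dominates when $N=\lambda^k$ and $\lambda$ is large.

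**An example.** Formula (5) holds for all $\lambda$ and $N$. For four-term progressions over $\mathbb F_5$, with $S=[4]$, we have
$$w(S)=8,\qquad w(\varnothing,S)=25,\qquad w(\{i\},S)=20,\qquad w(S\setminus\{i\})=4.$$
Already $\lambda=N=1$ gives $T(f)=8+200-320=-112$. Here $f:\mathbb F_5^2\to\mathbb R$ equals $16$ at the origin, $-9$ on the rest of the line $z_0=0$, and $1$ elsewhere.

**Witnesses in dimension one.** A witness on $\mathbb F_q^{N+1}$ gives one in every higher dimension, by ignoring the extra coordinates. For integer systems and large $p$, the proof in [3] also gives a witness on $\mathbb F_p$ itself. Our computation recovers this through the standard encoding of several frequencies as digits of one integer, which is also used in [3].

**Proposition 2.** *Let $L$ be an integer system that satisfies the hypotheses of Theorem 1 over $\mathbb Q$. There is $\delta>0$ such that, for every sufficiently large prime $p$, some $h:\mathbb F_p\to[0,1]$ satisfies $T(h)+T(1-h)\le2^{1-t}-\delta$.*

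*Proof.* Let $W$ now be the rational row space, and fix an integer matrix $K$ with kernel $W$. Scale the two equations used in Step 3, one involving $x_i$ and one avoiding it, to have integer coefficients. Choose $R$ so that both lie in $Q=\{-R,\dots,R\}^t$. Redefine $w(A,S)$ to count only vectors in $W\cap Q$, and define $a$ and $b$ as before. Again $b\ge1$. Put $\lambda=a+1$ and $N=\lambda^k$.

Choose an integer $C\ge2$ with $C>\|Kr\|_\infty$ for all $r\in Q$. Writing $e_p(y)=\exp(2\pi\sqrt{-1}\,y/p)$, define real functions on $\mathbb F_p$ by
$$u_j(z)=\sum_{0<|c|\le R}e_p(c\,C^jz),\qquad f=-\lambda u_0+\sum_{j=1}^N(1+u_0)u_j.$$

Let $r_0,\dots,r_N\in Q$ and $r=\sum_jC^jr_j$. Then $r\in W$ if and only if every $r_j\in W$. Indeed, if $j$ is least with $Kr_j\ne0$, then $Kr\not\equiv0\pmod{C^{j+1}}$. There are only finitely many such vectors $r$. So for large $p$, each of them lies in the row space modulo $p$ exactly when it lies in $W$, as one sees by comparing the ranks of the coefficient matrix with and without the extra row $r$. Hence, for a uniform solution $X\in\mathbb F_p^t$,
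$$\mathbb E\,e_p(r\cdot X)=\prod_{j=0}^N\mathbf 1[r_j\in W].$$

Multiplying out gives (3) with the new $w$, and the rest of Section 2 applies unchanged. The numbers $T_S(f)$ do not depend on $p$, and $|f|$ is bounded independently of $p$. Therefore $\varepsilon$ and $\delta$ can be chosen independently of $p$. ∎
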